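\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newcommand{\bO}{{\bf 0}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\sect}[1]{\S\ref{sec:#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A short proof of the parity rule for boundary equilibrium
bifurcations of Filippov systems.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When an equilibrium of a Filippov system reaches a discontinuity surface, it
generically either continues as a pseudo-equilibrium or disappears together
with one. Simpson showed that the outcome is decided by whether sliding is
attracting or repelling, and by the parity of the total number of positive
eigenvalues of the two equilibria. Here this theorem is proved in a few lines,
in any number of dimensions and under the original hypotheses. The two
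equilibria are never solved for. Instead, the velocity with which they separate
is used as a basis vector, and the theorem is read off from one determinant.
The same calculation applies when the transversality condition fails.
\end{abstract}

%===============================================================================
\section{Introduction}
\label{sec:intro}

A Filippov system follows different smooth vector fields on the two sides of a
discontinuity surface, and a convex combination of them where orbits slide along
the surface \cite{Fi88}. It can therefore rest at a zero of one of the smooth
fields (a {\em regular equilibrium}) or at a zero of the sliding field
(a {\em pseudo-equilibrium}). At a generic boundary equilibrium bifurcation
(BEB) one equilibrium of each kind meet. The system exhibits them either on
opposite sides of the bifurcation, which is called {\em persistence}, or on the
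same side, which is called a {\em nonsmooth-fold}.

Di Bernardo {\em et al.}~\cite{DiBu08,DiNo08} distinguished these cases by the
sign of an inner product. Simpson \cite[Theorem 4]{Si18} replaced the inner
product with a count of positive eigenvalues, in analogy with the work of Feigin
on maps \cite{Fe78}. His proof has three stages. First, the admissibility of the
regular equilibrium is expressed through a row of an adjugate matrix. Second,
the same is done for the pseudo-equilibrium, which produces the inner product.
Third, the inner product is related to the determinant of the sliding Jacobian.
This is done by applying the matrix determinant lemma to a characteristic
polynomial, expanding a resolvent, and comparing coefficients. Later treatments
repeat the first two stages \cite{Si25} or refer to the earlier calculations
\cite{Si26}, and we know of no other proof of the eigenvalue rule.

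Here we replace the three stages with one determinant calculation. The Jacobian
of the regular equilibrium sends the direction in which the two equilibria
separate to the direction of the opposing vector field. The sliding Jacobian is
obtained by projecting along that same vector field. Hence, in suitable bases,
the first Jacobian is block triangular with the second as a block.

The ingredients are classical. Our starting point, equation \eqref{eq:Au}, is
the difference of the two linearised equilibrium conditions that are solved in
\cite{DiBu08,DiNo08}. Multiplying by an identity matrix with one column replaced
is the device in Robinson's proof of Cramer's rule \cite{Ro70}, and the column
operation that follows is the usual proof of Schur's determinant formula
\cite{HoJo13}. Our contribution is to notice that together these give the whole
theorem.

In \sect{setup} and \sect{eq} we set up the problem in the notation of
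\cite{Si18}. The theorem is stated in \sect{Feigin} and proved in \sect{proof}.
Section \ref{sec:degenerate}, which is not needed for the proof, removes the
transversality condition, and \sect{conc} compares the argument with earlier
ones.

We write $e_j$ for the $j^{\rm th}$ coordinate vector of $\mathbb{R}^n$, $\bO$
for the origin, and $[v^1,\ldots,v^n]$ for the matrix with columns
$v^1,\ldots,v^n$. Eigenvalues are counted with algebraic multiplicity. To
include $n = 1$, a $0 \times 0$ matrix has determinant $1$ and no eigenvalues.

%===============================================================================
\section{Preliminaries}
\label{sec:setup}

Let $F^L$ and $F^R$ be $C^2$ near
$(x;\mu) = (\bO;0) \in \mathbb{R}^n \times \mathbb{R}$, and consider
\begin{equation}
\dot{x} = \begin{cases}
F^L(x;\mu), & x_1 < 0, \\
F^R(x;\mu), & x_1 > 0.
\end{cases}
\label{eq:F}
\end{equation}
On the surface $\Sigma = \{ x_1 = 0 \}$, orbits cross where
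$\chi = F^L_1 F^R_1$ is positive and slide where it is negative.
The sliding vector field is
\begin{equation}
F^S = \frac{F^L_1 F^R - F^R_1 F^L}{F^L_1 - F^R_1},
\label{eq:FS}
\end{equation}
and its first component is identically zero.

We place the BEB at the origin by assuming $F^L(\bO;0) = \bO$. Write
\begin{equation}
A = D F^L(\bO;0), \qquad c = F^R(\bO;0),
\nonumber
\end{equation}
where $D$ is the derivative in $x$, and assume $c_1 \ne 0$. At $(\bO;0)$ the
denominator of \eqref{eq:FS} equals $-c_1$, while the numerator vanishes and has
derivative $c e_1^{\sf T} A - c_1 A$. So $F^S$ is $C^2$ near this point, and
$D F^S(\bO;0)$ is
\begin{equation}
M = A - \frac{c \,e_1^{\sf T} A}{c_1}.
\label{eq:M}
\end{equation}
We need only two features of \eqref{eq:M}:
\begin{itemize}
\item[(i)] each column of $M$ differs from the same column of $A$ by a multiple
of $c$;
\item[(ii)] the first row of $M$ is zero.
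\end{itemize}
Deleting the first row and column of $M$ leaves the Jacobian of the sliding
motion within $\Sigma$, which we denote by $\tilde{M}$.

%===============================================================================
\section{Equilibria}
\label{sec:eq}

Suppose $A$ and $\tilde{M}$ are invertible. The implicit function theorem,
applied to $F^L = \bO$, gives a locally unique regular equilibrium $x^L(\mu)$.
Applied to $F^S_2 = \cdots = F^S_n = 0$ on $\Sigma$, it gives a locally unique
pseudo-equilibrium $x^S(\mu) \in \Sigma$. Both are $C^2$ and equal $\bO$ at
$\mu = 0$. As $\chi(\bO;0) = 0$, we can define $\alpha_L$ and $\alpha_S$ by
\begin{equation}
x^L_1(\mu) = \alpha_L \mu + \cO(\mu^2), \qquad
\chi(x^S(\mu);\mu) = \alpha_S \mu + \cO(\mu^2).
\label{eq:alpha}
\end{equation}

The point $x^L$ is {\em admissible} when $x^L_1 < 0$, and $x^S$ is admissible
when $\chi(x^S;\mu) < 0$. Thus $\alpha_L \alpha_S < 0$ gives persistence, and
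$\alpha_L \alpha_S > 0$ gives a nonsmooth-fold.

%===============================================================================
\section{Feigin analysis}
\label{sec:Feigin}

Let $N_L$ and $N_S$ count the real positive eigenvalues of $A$ and $\tilde{M}$,
respectively.

\begin{theorem}[Simpson \cite{Si18}]
\label{th:Feigin}
If $c_1$, $\det(A)$, $\det(\tilde{M})$, and $\alpha_L$ are all non-zero, then
\begin{equation}
\sgn(\alpha_L \alpha_S) = (-1)^{N_L + N_S} \,\sgn(c_1).
\label{eq:Feigin}
\end{equation}
\end{theorem}

For example, suppose sliding is attracting ($c_1 < 0$) and all eigenvalues of
$A$ and $\tilde{M}$ have negative real part, so that each equilibrium is stable
when admissible. Then the right-hand side of \eqref{eq:Feigin} is $-1$, and we
have persistence.

%===============================================================================
\section{Proof of Theorem \ref{th:Feigin}}
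\label{sec:proof}

At $x^S$ the numerator of \eqref{eq:FS} vanishes, and at $x^L$ the field $F^L$
vanishes. Therefore
\begin{equation}
F^L(x^S;\mu) - F^L(x^L;\mu)
= \frac{\chi(x^S;\mu)}{F^R_1(x^S;\mu)^2} \,F^R(x^S;\mu).
\label{eq:difference}
\end{equation}
Differentiate this with respect to $\mu$ at $\mu = 0$. On the left the two
terms $\frac{\partial F^L}{\partial \mu}(\bO;0)$ cancel, and on the right
$\chi(\bO;0) = 0$, so
\begin{equation}
-A u = \frac{\alpha_S}{c_1^2} \,c,
\qquad \text{where } u = (x^L - x^S)'(0).
\label{eq:Au}
\end{equation}
Since $x^S$ stays on $\Sigma$ we have $u_1 = \alpha_L$, so the matrix
$[u,e_2,\ldots,e_n]$ has determinant $\alpha_L$. Multiplying this matrix on the
left by $-A$ gives
\begin{equation}
\begin{aligned}
\alpha_L \det(-A)
&= \frac{\alpha_S}{c_1^2} \det[c, -A e_2, \ldots, -A e_n]
&& \text{by \eqref{eq:Au},} \\
&= \frac{\alpha_S}{c_1^2} \det[c, -M e_2, \ldots, -M e_n]
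&& \text{by (i),} \\
&= \frac{\alpha_S}{c_1} \det(-\tilde{M})
&& \text{by (ii), expanding along the first row.}
\end{aligned}
\label{eq:det}
\end{equation}
For a real invertible matrix $X$, the number $\det(-X)$ is the product of
$-\lambda$ over the eigenvalues $\lambda$ of $X$. Negative eigenvalues and
complex conjugate pairs contribute positive factors, so $\det(-A)$ and
$\det(-\tilde{M})$ have signs $(-1)^{N_L}$ and $(-1)^{N_S}$. As
$\alpha_L \ne 0$, taking signs in \eqref{eq:det} gives \eqref{eq:Feigin}. \qed

%===============================================================================
\section{A remark on non-transversal BEBs}
\label{sec:degenerate}

If $\alpha_L = 0$, then \eqref{eq:det} gives $\alpha_S = 0$, and
\eqref{eq:alpha} says nothing about admissibility. However, we need not
differentiate \eqref{eq:difference}. Using it as it stands gives the parity rule
at each parameter value separately. Below, $\sgn(0) = 0$.

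\begin{proposition}
\label{pr:pointwise}
If $c_1$, $\det(A)$, and $\det(\tilde{M})$ are non-zero, then for all
sufficiently small $\mu$,
\begin{equation}
\sgn \big( \chi(x^S(\mu);\mu) \big)
= (-1)^{N_L + N_S} \,\sgn(c_1) \,\sgn \big( x^L_1(\mu) \big).
\label{eq:pointwise}
\end{equation}
\end{proposition}

\begin{proof}
Let
\begin{equation}
A(\mu) = \int_0^1 D F^L \big( x^S + t (x^L - x^S);\mu \big) \,dt, \qquad
c(\mu) = F^R(x^S;\mu),
\nonumber
\end{equation}
and form $\tilde{M}(\mu)$ from these by \eqref{eq:M}, again deleting the first
row and column. By the fundamental theorem of calculus, \eqref{eq:difference}
reads
\begin{equation}
-A(\mu) (x^L - x^S) = \frac{\chi(x^S;\mu)}{c_1(\mu)^2} \,c(\mu).
\nonumber
\end{equation}
This has the form of \eqref{eq:Au}, and $x^L - x^S$ has first component $x^L_1$.
The calculation \eqref{eq:det} is purely algebraic, so it now gives
\begin{equation}
x^L_1 \det(-A(\mu)) = \frac{\chi(x^S;\mu)}{c_1(\mu)} \det(-\tilde{M}(\mu)).
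\nonumber
\end{equation}
As $\mu \to 0$, the quantities $c_1(\mu)$, $\det(-A(\mu))$, and
$\det(-\tilde{M}(\mu))$ tend to $c_1$, $\det(-A)$, and $\det(-\tilde{M})$.
These limits are non-zero, so for small $\mu$ taking signs gives
\eqref{eq:pointwise}.
\end{proof}

Thus, however $x^L$ approaches $\Sigma$, the same eigenvalue count decides
whether or not the two equilibria are admissible together. The proof takes no
derivative in $\mu$, so it holds unchanged when $\mu$ is a vector of parameters.

%===============================================================================
\section{Discussion}
\label{sec:conc}

Once the equilibria are defined, the proof in \sect{proof} uses only
differentiation and the elementary rules for determinants. It is shorter than
that of \cite{Si18} for two reasons.

First, the theorem concerns only the ratio of $\alpha_S$ to $\alpha_L$.
Subtracting the two equilibrium conditions removes the parameter derivative of
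$F^L$ at the outset. No separate formulas for $\alpha_L$ and $\alpha_S$ are then
needed, and no inverse or adjugate appears.

Second, the determinant in the first line of \eqref{eq:det} is never expanded
along its first column. Doing so produces $e_1^{\sf T} {\rm adj}(A) c$, which is
the inner product of \cite{Si18,Si25}. In \cite[Lemma 6]{Si18} this is converted
to $c_1 \det(\tilde{M})$ by means of characteristic polynomials, the matrix
determinant lemma, and a resolvent expansion. Left as a determinant, it is
converted by subtracting multiples of one column from the others. This identity
also has a counterpart in control theory, where the eigenvalues of a sliding
mode are well known to be the zeros of a transfer function, see for instance
\cite{JoRa99}.

Theorem \ref{th:Feigin} and Proposition \ref{pr:pointwise} describe equilibria
only. For the limit cycles and chaotic sets that a BEB can also create, and for
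a normal form in which to study them, we refer to \cite{Si18}.

\end{document}
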